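\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}

\title[The time-integrated spectral action]{Signs, periods and motives of the time-integrated spectral action on Robertson--Walker spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the heat densities of an arbitrary Riemannian metric with algebraic jets are periods of a motive of rank one, which for Robertson--Walker and Bianchi IX metrics is Tate over the ground field. We then perform the time integration. On every non-static closed Robertson--Walker spacetime the coefficient $a_{2n}$ of the spectral action has sign $(-1)^{n+1}$ for large $n$, and for all $n\geq 3$ if the scale factor satisfies $a'\leq\sqrt3$. Under this bound, the values of $a_{2n}$, $n\neq2$, on non-static algebraic spacetimes are exactly the real complete periods of curves with the appropriate sign. They are all transcendental, and for constant scalar curvature none is mixed Tate.
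\end{abstract}

\tableofcontents

\section{Introduction}

The coefficients of asymptotic expansions in physics are often periods, and one would like to know which motives lie behind them. The model case is perturbative quantum field theory \cite{BEK}. Early computations there suggested that only mixed Tate motives occur. The universality theorem of Belkale and Brosnan \cite{BB} and the examples of Brown and Schnetz \cite{BrSch} showed that this is not the general rule.

\smallskip

Fathizadeh and Marcolli \cite{FM} raised the same question for the spectral action. They proved that, for a Robertson--Walker metric and before integration in time, the coefficient $a_{2n}$ is a period of a relative motive attached to a quadric and some hyperplanes in $\A^{2n+3}$, and that this motive is mixed Tate over $\Q(\sqrt{-1})$. Fan, Fathizadeh and Marcolli \cite{FFM} extended this to Bianchi IX metrics. These are the strongest results of this kind known to us. They have three restrictions: the metric is special, the field must be extended, and the time integral, which produces the actual coefficient of the action, is omitted. In this paper we remove the first two restrictions and determine what happens when the third is removed.

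\smallskip

In Section~\ref{LocSec} we treat all metrics, in all dimensions. The heat densities of all orders are periods of a single affine quadric, whose reduced motive has rank one (Theorem~\ref{local}). For the metrics of \cite{FM} and \cite{FFM} this is the Tate motive $\Q(2)[3]$, with no field extension. This part is a short consequence of the classical parametrix formula.

\smallskip

The rest of the paper concerns the integrated coefficients on $\mathbb S^1\times\mathbb S^3$ with the metric $dt^2+a(t)^2d\sigma^2$. The main difficulty is that integration causes cancellations: for instance, $a_4$ is always zero. Section~\ref{RWSec} expresses the coefficients through a density of states. In Section~\ref{SignSec} we prove that, for every non-constant $a$,
\[ (-1)^{n+1}a_{2n}>0 \]
for all large $n$, and that this holds for all $n\geq3$ when $a'\leq\sqrt3$ (Theorem~\ref{sign}). The bound on $a'$ is automatic if the scalar curvature is non-negative. In Section~\ref{ValSec} we show that, for non-static algebraic spacetimes obeying this bound and for each $n\neq 2$, the set of values of $a_{2n}$ is exactly the set of real complete periods of algebraic curves with the appropriate sign (Theorem~\ref{values}). In Section~\ref{MotSec} we deduce that these values are transcendental, and that they are mixed Tate only when they are algebraic multiples of $\pi$. For the non-static algebraic solutions of the Friedmann equation with cosmological constant and radiation, no coefficient other than $a_4$ is mixed Tate (Corollary~\ref{csc}). The questions that we leave open are stated in Remarks~\ref{slope} and~\ref{last}.

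\subsection{The spectral action and its coefficients}

The spectral action of Chamseddine and Connes \cite{CCact} is $\Tr F(D^2/\Lambda^2)$, where $D$ is the Dirac operator, $F$ a test function and $\Lambda$ an energy scale. In dimension four, its term of order $\Lambda^{4-2n}$ is the product of a constant depending on $F$ and the coefficient $a_{2n}$ in
\[ \Tr e^{-sD^2}\sim\sum_{n\geq0}a_{2n}\,s^{n-2},\qquad s\to0^+ . \]
For Robertson--Walker metrics the densities $a_{2n}(t)$ were studied in \cite{CC} by means of the Feynman--Kac formula. Their rationality was proved in \cite{FGK}, and a combinatorial formula for them was given in \cite{FKM}. We are not aware of an earlier result giving the sign, or the non-vanishing, of their integrals to all orders.

\smallskip

Our method for the signs comes from integrable systems. We use trace formulas of Zakharov--Faddeev type \cite{ZF} for the Zakharov--Shabat system \cite{ZS}. The idea of obtaining a spectral inequality from the sign of the remainder in such a formula is familiar from the work of Lieb and Thirring \cite{LT}. Our localization of the non-real spectrum is in the spirit of \cite{KS} and \cite{BOT}.

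\section{Heat densities and affine quadrics}\label{LocSec}

Let $P=-g^{\mu\nu}\partial_\mu\partial_\nu+b^\mu\partial_\mu+c$ be an operator of Laplace type in dimension $m=2d$, written in local coordinates and a local frame. Let $\sum_n e_{2n}(x)s^{n-d}\,dx$ be the expansion of the trace of its heat kernel on the diagonal. Fix a point $x_0$ and put
\[ Q(\xi)=g^{\mu\nu}(x_0)\xi_\mu\xi_\nu,\qquad X=\{Q=1\}\subset\A^m, \]
\[ \sigma_\xi=\sum_j(-1)^{j-1}\xi_j\,d\xi_1\wedge\cdots\wedge\widehat{d\xi_j}\wedge\cdots\wedge d\xi_m . \]
Odd dimensions are covered by passing to $P-\partial_y^2$ on the product with a line, which multiplies all densities by $(4\pi)^{-1/2}$. Motives in this section are Voevodsky motives with rational coefficients.

\begin{thm}\label{local}
Suppose that the Taylor coefficients of $g$ at $x_0$ lie in a number field $\K\subset\R$. Suppose also that $P=D^2$, or more generally that the Taylor coefficients of $b^\mu$ and $c$ lie in a $\K$-algebra of matrices on which the trace is $\K$-valued. Then for every $n$ there is a regular form $\Omega_n$ on $X$, defined over $\K$, with
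\[ e_{2n}(x_0)=(2\pi)^{-m}\int_{X(\R)}\Omega_n . \]
The reduced motive of $X$ over $\K$ is $\chi(d)[2d-1]$, where $\chi$ is the rank one Artin motive of the quadratic character of $\delta=(-1)^d\det g(x_0)$. It is Tate over $\K$ if and only if $\delta$ is a square in $\K$.
\end{thm}

\begin{proof}
For $P=D^2$ use the frame $(g(x_0)^{-1}g(x))^{-1/2}$. Its Taylor coefficients are in $\K$, and its Gram matrix is the constant $g(x_0)$. By the Lichnerowicz formula, the Taylor coefficients of $b^\mu$ and $c$ then lie in the even Clifford algebra of $(\K^m,g(x_0))$. The spinor trace is $\K$-valued on this algebra, so we are in the general case.

The term of order $-2-2n$ in the parametrix of $P-\lambda$ at $x_0$ is a finite sum $\sum_lN_l(\xi)(Q-\lambda)^{-l-1}$, where $N_l$ is a homogeneous polynomial of degree $2l-2n$, and
\[ e_{2n}(x_0)=(2\pi)^{-m}\sum_l\frac1{l!}\int_{\R^m}\tr N_l(\xi)\,e^{-Q(\xi)}\,d\xi ; \]
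see \cite[Chapter 1]{Gil}. The recursion for the parametrix has rational coefficients in the variable $i\xi$, and $N_l$ has even degree. Hence $\tr N_l\in\K[\xi]$. Radial integration gives the stated formula, with
\[ \Omega_n=\sum_l\frac{(l-n+d-1)!}{2\;l!}\,\tr N_l(\xi)\,\sigma_\xi . \]

The split quadric $X_0=\{\sum_{j=1}^dx_jy_j=1\}$ is a torsor under a vector bundle on $\A^d\smallsetminus\{0\}$. Its reduced motive is therefore $\Q(d)[2d-1]$, whose endomorphism ring is $\Q$. An isometry multiplies $\sigma_\xi$, which has a non-zero period, by its determinant. So it acts on the reduced motive by its determinant. Now $X$ is the twist of $X_0$ by a Galois cocycle with values in the orthogonal group, and the determinant of this cocycle is the character of $\delta$. Galois descent for rational motives gives $\chi(d)[2d-1]$. The last assertion follows by looking at the $\ell$-adic realization.
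\end{proof}

\begin{cor}\label{localRW}
For Robertson--Walker and Bianchi IX metrics, all the coefficients before time integration are, up to a factor in $\Q\cdot(2\pi i)^{-2}$, periods of the motive $\Q(2)[3]$ over any real number field containing the values of the scale factors and their derivatives.
\end{cor}

\begin{proof}
In exponential coordinates on $SU(2)$, the standard left-invariant coframe has rational Taylor coefficients. Here $d=2$. At the identity, $\det g=a^6$ for Robertson--Walker metrics, and $\det g=(w_1w_2w_3)^2$ for Bianchi IX metrics in the notation of \cite{FFM}. Both are squares. By homogeneity, integration over $SU(2)$ multiplies the density by an element of $\Q\pi^2$.
\end{proof}

Only the $2n$-jet of the metric enters $\Omega_n$, so the hypothesis is needed only for that jet. The auxiliary torus used in \cite{FM} multiplies $\delta$ by $(-1)^{n-1}$, and it is not needed here.

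\section{The Robertson--Walker metric and the density of states}\label{RWSec}

A \emph{closed Robertson--Walker spacetime} is $(\R/T\Z)\times\mathbb S^3$ with the metric $dt^2+a(t)^2d\sigma^2$, where $d\sigma^2$ is the round metric and $a$ is smooth, positive and $T$-periodic. It is \emph{static} if $a$ is constant. We write $a_{2n}(t)$ for the density and $a_{2n}=\int_0^Ta_{2n}(t)\,dt$ for the coefficient. By \cite{FGK} (see also \cite[\S2.2]{FKM}),
\begin{equation}\label{rat}
a_{2n}(t)=a^{3-2n}\,Q_{2n}(a,a',\ldots,a^{(2n)}),
\end{equation}
where $Q_{2n}$ is a polynomial over $\Q$. In each of its monomials the degree equals the total number of derivatives, and this number is $2n-2$ or $2n$. The first three densities \cite{CC} are $\frac12a^3$, $\frac14a(aa''+a'^2-1)$ and $\frac1{120}(3a^2a'''+3aa'a''-\frac73a'^3-5a')'$. Thus
\begin{equation}\label{low}
a_0=\frac12\int_0^Ta^3\,dt,\qquad a_2=-\frac14\int_0^Ta(1+a'^2)\,dt,\qquad a_4=0 .
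\end{equation}

\subsection{Separation of variables}

As shown in \cite{CC}, the operator $D^2$ is the direct sum over $x\in\Z+\frac12$ of $2(x^2-\frac14)$ copies of
\[ H_x=-\partial_t^2+\frac{x^2-xa'}{a^2}=\Big(-\partial_t-\frac xa\Big)\Big(\partial_t-\frac xa\Big). \]
We let $x$ be a complex parameter. For $\lambda=E^2$ with $E>0$, the equation $H_x\psi_1=\lambda\psi_1$ is equivalent to the system
\begin{equation}\label{sys}
\partial_t\psi=\begin{pmatrix}x/a&E\\-E&-x/a\end{pmatrix}\psi .
\end{equation}
Let $\Delta(x,E)$ be the trace of its monodromy. This is an entire function. It is even in $x$, as one sees by conjugating with $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For imaginary $x$ and real $E$ the monodromy lies in $SU(2)$, so $\Delta(x,E)\in[-2,2]$.

For real $x$, let $\kappa(x,\lambda)$ be the integrated density of states of $H_x$ per period. This is the number of eigenvalues at most $\lambda$ with boundary condition $\psi(t+T)=e^{i\vartheta}\psi(t)$, averaged over $\vartheta$. We use the following standard facts from Floquet theory \cite[\S XIII.16]{RS}. The function $\kappa$ is continuous. It is an integer where $|\Delta|>2$, and it satisfies $\Delta=2\cos\pi\kappa$ where $|\Delta|\leq2$. Where $|\Delta|<2$ it is analytic, with $\partial_\lambda\kappa>0$.

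Consequently $\kappa$ is even and absolutely continuous in $x$. For bounded $\lambda$ it vanishes when $|x|$ is large. Also $\kappa(0,E^2)=ET/\pi$. We define the continuous function
\[ N(\lambda)=4\int_0^\infty\Big(x^2-\frac14\Big)\kappa(x,\lambda)\,dx . \]

\begin{lem}\label{laplace}
As $s\to0^+$, we have $s\int_0^\infty e^{-s\lambda}N(\lambda)\,d\lambda\sim\sum_{n\geq0}a_{2n}s^{n-2}$.
\end{lem}

\begin{proof}
We argue as in \cite{CC} and \cite{FKM}. Let $V_x$ be the potential of $H_x$, and let $B$ be a Brownian bridge on $[0,1]$. By the Feynman--Kac formula,
\begin{align}\label{FK}
s\int_0^\infty e^{-s\lambda}\kappa(x,\lambda)\,d\lambda&=\int_0^Te^{-sH_x}(t,t)\,dt\\
&=\frac1{\sqrt{4\pi s}}\int_0^T\mathbb E\,e^{-s\int_0^1V_x(t+\sqrt{2s}B_v)\,dv}\,dt,\notag
\end{align}
where the heat kernel is that of the line. Summing against $2(x^2-\frac14)$ over $x\in\Z+\frac12$ gives the heat trace per period of $D^2$ on $\R\times\mathbb S^3$. By locality, its expansion is $\sum a_{2n}s^{n-2}$. Integrating over $x\in\R$ instead gives the left side of the statement. The exponent in \eqref{FK} has the form $-Ux^2-U'x$, with $U\asymp s$ and $U'=O(s)$ uniformly in $t$ and $B$. By Poisson summation, the sum and the integral differ by $O(e^{-c/s})$ for some $c>0$.
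\end{proof}

\section{The sign of the $a_{2n}$ term}\label{SignSec}

We study the remainder
\[ R(\lambda)=N(\lambda)-\tfrac12a_0\lambda^2-a_2\lambda . \]

\begin{thm}\label{sign}
For every non-static closed Robertson--Walker spacetime the following hold.
\begin{enumerate}
\item For $n\geq3$ we have the absolutely convergent representation
\[ a_{2n}=\frac{(-1)^{n+1}}{(n-3)!}\int_0^\infty\lambda^{n-3}R(\lambda)\,d\lambda . \]
\item We have $(-1)^{n+1}a_{2n}>0$ for all sufficiently large $n$.
\item If $a'\leq\sqrt3$, then $R\geq0$. Thus $(-1)^{n+1}(n-3)!\,a_{2n}$, $n\geq3$, is a Stieltjes moment sequence. Moreover, for all $n\geq3$,
\[ (-1)^{n+1}a_{2n}\geq\frac{n-2}{4\,n!}\;\frac{\big(\int_0^Taa'^2\,dt\big)^n}{\big(\int_0^Ta^3\,dt\big)^{n-1}}>0 . \]
\end{enumerate}
\end{thm}

The proof exchanges the roles of $x$ and $E$: we fix the energy and treat $x$ as the spectral parameter.

\subsection{A positive measure}

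Fix $\lambda=E^2>0$ and write $x=\xi+i\eta$. Let $u(x)$ be the logarithm of the spectral radius of the monodromy of \eqref{sys}. Then
\[ u(x)=\frac1\pi\int_0^\pi\log|\Delta(x,E)-2\cos\vartheta|\,d\vartheta . \]
This function is continuous and subharmonic, and it vanishes on the imaginary axis. Its Riesz measure $\mu=\frac1{2\pi}\nabla^2u$ is the average over $\vartheta\in[0,\pi]$ of the counting measures of the zeros of $\Delta-2\cos\vartheta$. Hence $\mu$ has no atoms, its support is $\{x:\Delta(x,E)\in[-2,2]\}$, and its restriction to the real axis is $|\partial_x\kappa|\,dx$. On the half-plane $\C_+=\{\xi>0\}$ we put
\[ \nu_\lambda=\mu+\partial_x\kappa\,dx, \]
where the second term is a measure on the positive real axis. The measure $\nu_\lambda$ is non-negative. It equals $\mu$ off the real axis, and $2\max(\partial_x\kappa,0)\,dx$ on it.

\begin{lem}\label{strip}
The measure $\nu_\lambda$ is concentrated on the set of $x$ for which $H_x\psi=\lambda\psi$ has a non-zero solution with
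\begin{equation}\label{bad}
\int_0^T\frac{2\xi-a'}{a^2}\,|\psi|^2\,dt\leq0 .
\end{equation}
In particular, it is concentrated on the strip $0<\xi\leq\frac12\max a'$.
\end{lem}

\begin{proof}
At a non-real point of the support there is a solution with $\psi(t+T)=e^{i\vartheta}\psi(t)$ and $\vartheta$ real. The imaginary part of the identity $\int_0^T\bar\psi\,(H_x-\lambda)\psi\,dt=0$ says that $\eta$ times the integral in \eqref{bad} is zero.

At a real point with $|\Delta|<2$, the number $\lambda$ is a simple Floquet eigenvalue $\lambda_j(x,\vartheta)$. For a normalized eigenfunction, the integral in \eqref{bad} equals $\partial_x\lambda_j$. Since $\kappa$ is constant along $\lambda=\lambda_j(x,\vartheta)$ for fixed $\vartheta$, we have $\partial_x\kappa=-\partial_\lambda\kappa\cdot\partial_x\lambda_j$. So $\partial_x\kappa>0$ implies \eqref{bad}.
\end{proof}

\subsection{Trace formulas}

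\begin{lem}\label{trace}
The following identities hold, with absolutely convergent integrals:
\begin{align}
\int_0^\infty\kappa(x,\lambda)\,dx&=\frac\lambda4\int_0^Ta\,dt-\int_{\C_+}\xi\,d\nu_\lambda,\label{tr1}\\
R(\lambda)&=4\int_{\C_+}\xi\Big(\eta^2+\frac14-\frac{\xi^2}3\Big)\,d\nu_\lambda .\label{tr3}
\end{align}
\end{lem}

\begin{proof}
We first find the behaviour of $u$ at infinity. Use conformal time $d\tau=dt/a$, with period $L$, and put $q=Ea$. Then \eqref{sys} is the Zakharov--Shabat system
\[ \psi_\tau=\begin{pmatrix}x&q\\-q&-x\end{pmatrix}\psi . \]
The periodic function
\[ w(x)=-\frac q{2x}+\frac{q_\tau}{4x^2}-\frac{q_{\tau\tau}+q^3}{8x^3}+\frac{q_{\tau\tau\tau}+5q^2q_\tau}{16x^4} \]
satisfies the Riccati equation $w_\tau+q+2xw+qw^2=O(|x|^{-4})$. For large $|x|$, the substitution $\psi=\left(\begin{smallmatrix}1&-w(-x)\\w(x)&1\end{smallmatrix}\right)\phi$ therefore turns the matrix of the system into
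\[ \operatorname{diag}\big(x+qw(x),\,-x+qw(-x)\big)+O(|x|^{-4}). \]
The integrals of the diagonal entries over a period are $\pm\ell(x)$, where
\[ \ell(x)=Lx-\frac{c_1}x-\frac{c_3}{x^3}, \]
\[ c_1=\frac12\int_0^Lq^2\,d\tau=\frac\lambda2\int_0^Ta\,dt, \]
\[ c_3=\frac18\int_0^L(q^4-q_\tau^2)\,d\tau=\frac18\int_0^T(\lambda^2a^3-\lambda aa'^2)\,dt . \]
By Duhamel's formula, the monodromy is conjugate to
\[ \operatorname{diag}(e^\ell,e^{-\ell})+O(|x|^{-4}e^{L|\xi|}). \]
Since $\Re\ell=\xi(L+O(|x|^{-2}))$, Gershgorin's theorem gives
\begin{equation}\label{asym}
u(x)=\Re\ell(x)+O(|x|^{-4})\qquad\text{uniformly in }\C_+ .
\end{equation}

Let $j\in\{1,3\}$ and $h=\Re x^j$. Let $\chi_r(x)=\chi(|x|/r)$, where $\chi$ is smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $\chi_rh\,1_{\C_+}$ is continuous. Its distributional Laplacian is $1_{\C_+}\nabla^2(\chi_rh)$ plus a measure on the imaginary axis, where $u=0$. Therefore
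\[ 2\pi\int_{\C_+}\chi_rh\,d\mu=\int_{\C_+}u\,\nabla^2(\chi_rh)\,d\xi\,d\eta . \]
The function $\nabla^2(\chi_rh)$ is $O(r^{j-2})$ and is supported in $r\leq|x|\leq2r$. By \eqref{asym}, we may replace $u$ by $\Re\ell$ with an error $O(r^{j-4})$. The new integrand is even, so its integral over $\C_+$ is half its integral over $\C$. By Green's formula, in polar coordinates $(\varrho,\varphi)$, this equals
\[ \frac12\int_0^{2\pi}\big(h\,\partial_\varrho\Re\ell-\Re\ell\,\partial_\varrho h\big)\Big|_{\varrho=r}\,r\,d\varphi=\pi jc_j . \]
Thus $\int_{\C_+}\chi_rh\,d\mu\to jc_j/2$ as $r\to\infty$.

On the strip of Lemma~\ref{strip}, the function $h$ has constant sign outside a bounded set. Monotone convergence then shows that $h$ is $\nu_\lambda$-integrable. Integrating the term $\partial_x\kappa\,dx$ by parts, we obtain
\[ \int_0^\infty x^{j-1}\kappa\,dx=\frac{c_j}2-\frac1j\int_{\C_+}\Re x^j\,d\nu_\lambda . \]
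The case $j=1$ is \eqref{tr1}. The two cases together give \eqref{tr3}, because $\Re x^3=\xi^3-3\xi\eta^2$ and, by \eqref{low}, $2c_3-\frac12c_1=\frac12a_0\lambda^2+a_2\lambda$.
\end{proof}

\subsection{High energies}

\begin{lem}\label{high}
For all large $\lambda$ we have $R(\lambda)\geq0$, with equality only if $\nu_\lambda=0$.
\end{lem}

\begin{proof}
Within the strip of Lemma~\ref{strip}, the integrand of \eqref{tr3} is positive outside the compact set
\[ Z=\big\{\,0<\xi\leq\tfrac12\max a',\ \ \xi^2\geq3\eta^2+\tfrac34\,\big\}. \]
It suffices to show that $\nu_\lambda(Z)=0$ for large $\lambda$.

By variation of constants, every solution of $H_x\psi=E^2\psi$ has on $[0,T]$ the form
\[ \psi=c_+e^{iEt}+c_-e^{-iEt}+O\big(E^{-1}(|c_+|+|c_-|)\big), \]
uniformly for $x\in Z$. Since $\int_0^Ta'a^{-2}\,dt=0$, the integral in \eqref{bad} is
\[ \big(|c_+|^2+|c_-|^2\big)\Big(2\xi\int_0^Ta^{-2}\,dt+O(E^{-1})\Big). \]
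On $Z$ we have $2\xi\geq\sqrt3$, so this is positive for large $E$. Lemma~\ref{strip} concludes the proof.
\end{proof}

\begin{lem}\label{open}
If $a$ is not constant, then $\nu_\lambda\neq0$ for arbitrarily large $\lambda$.
\end{lem}

\begin{proof}
Put $W=1/a=\sum_k W_ke^{2\pi ikt/T}$. After a constant unitary change of basis, \eqref{sys} reads $\cD_x\psi=E\psi$, where
\[ \cD_x=\cD_0+xV,\qquad\cD_0=\begin{pmatrix}-i\partial_t&0\\0&i\partial_t\end{pmatrix},\qquad V=\begin{pmatrix}0&W\\W&0\end{pmatrix}. \]
For an integer $k\geq1$ impose $\psi(T)=(-1)^k\psi(0)$. Then $E_k=\pi k/T$ is a double eigenvalue of $\cD_0$, with eigenvectors $(e^{iE_kt},0)$ and $(0,e^{-iE_kt})$. By Rellich's theorem it continues to two eigenvalues $e_1(x)$ and $e_2(x)$ of $\cD_x$, holomorphic near $x=0$ and real for real $x$.

\smallskip

We claim that $e_1\not\equiv e_2$ for infinitely many $k$. Let $\Pi$ be the projection onto the eigenspace of $E_k$, and let $G=(E-\cD_0)^{-1}$ on its orthogonal complement. For small real $x$ and $E$ near $E_k$, the multiplicity of $E$ as an eigenvalue of $\cD_x$ is the nullity of the $2\times2$ Schur complement
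\[ E_k-E+\sum_{l\geq1}x^l\,\Pi V(GV)^{l-1}\Pi . \]
So it is enough that an off-diagonal entry be non-zero for small $x\neq0$.

If $W_k\neq0$, this is clear from the term $l=1$. Otherwise said, the claim holds unless $W$ is a trigonometric polynomial, of some degree $K\geq1$. In that case take $k=jK$ with $j$ odd. Each factor $V$ exchanges the two components and changes the frequency by at most $2\pi K/T$. The frequencies of the two eigenvectors differ by $2\pi jK/T$. Hence the terms with $l<j$ do not contribute to the off-diagonal entry, and the term $l=j$ contributes a single product. This product is $W_K^j$ times $j-1$ finite non-zero values of $G$, because the intermediate frequencies have modulus less than $E_k$. The claim follows.

\smallskip

Fix such a $k$. For small $x$, the function $\Delta(x,\cdot)-2(-1)^k$ has exactly two zeros near $E_k$, as it does for $x=0$. For small $x\neq0$ these are the distinct numbers $e_1(x)$ and $e_2(x)$, so they are simple. For imaginary $x$, any real zero is multiple, since $|\Delta(x,\cdot)|\leq2$ on $\R$. Therefore $e_1(x)$ is not real for small imaginary $x\neq0$. In particular, $e_1(x)=E_k+cx^p+\cdots$ with $c\neq0$ and $p\geq1$.

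If $p\geq2$, then $e_1$ takes real values at non-real points $x$ arbitrarily close to $0$. These points are not imaginary. With $E=e_1(x)$, one of the points $\pm x$ is a non-real point of $\C_+$ in the support of $\mu$. Hence $\nu_{E^2}\neq0$.

If $p=1$, we may assume that $c<0$, since $\Delta$ is even in $x$. For small $x>0$ put $E=e_1(x)<E_k$. Then $\kappa(x,E^2)$ is an integer close to $k$, so
\[ \kappa(x,E^2)=k>ET/\pi=\kappa(0,E^2). \]
Hence $\partial_x\kappa>0$ on a set of positive measure, and again $\nu_{E^2}\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{sign}}

By Lemma~\ref{laplace} and the vanishing of $a_4$,
\[ \int_0^\infty e^{-s\lambda}R(\lambda)\,d\lambda\sim\sum_{k\geq0}a_{2k+6}\,s^k . \]
As $s$ decreases to $0$, the non-negative function
\[ (-s)^{-k}\Big(e^{-s\lambda}-\sum_{j<k}\frac{(-s\lambda)^j}{j!}\Big) \]
increases to $\lambda^k/k!$. The function $R$ is continuous, and it is eventually non-negative by Lemma~\ref{high}. Induction on $k$ and monotone convergence show that $\int_0^\infty\lambda^kR\,d\lambda$ converges and equals $(-1)^kk!\,a_{2k+6}$. This proves (1).

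Choose $\lambda_1$ such that $R\geq0$ on $[\lambda_1,\infty)$. By Lemmas~\ref{high} and~\ref{open}, $R$ is positive on some compact interval in $(\lambda_1,\infty)$. For large $n$, the contribution of this interval to the integral in (1) exceeds that of $[0,\lambda_1]$ in absolute value. This proves (2).

If $a'\leq\sqrt3$, then Lemma~\ref{strip} gives $\xi^2\leq\frac34$ almost everywhere for $\nu_\lambda$. So $R\geq0$ by \eqref{tr3}. Moreover, by \eqref{tr1},
\[ N(\lambda)\geq-\int_0^\infty\kappa\,dx\geq-\frac\lambda4\int_0^Ta\,dt . \]
With \eqref{low}, this gives
\[ R(\lambda)\geq\frac\lambda4(\lambda_0-\lambda)\int_0^Ta^3\,dt,\qquad\lambda_0=\frac{\int_0^Taa'^2\,dt}{\int_0^Ta^3\,dt}. \]
Restricting the integral in (1) to $[0,\lambda_0]$ proves (3). \qed

\begin{rem}\label{slope}{\rm
The scalar curvature is $6(1-a'^2-aa'')/a^2$. If it is non-negative, evaluation at a maximum of $a'$ gives $a'\leq1$, so (3) applies. The theorem is not a pointwise statement: for $a=\sin t$ the density $a_8(t)$ is positive.

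For $n=3$ no bound on $a'$ is needed. Integration by parts in the formula for $a_6(t)$ in \cite{FGK} gives
\[ a_6=\frac1{5040}\int_0^T\frac{21a''^2+9(aa''')^2-8(aa''')(a'a'')+60(a'a'')^2}{a}\,dt, \]
which is positive unless $a$ is constant. When $\max a'>\sqrt3$, we do not know whether the finitely many exceptions allowed by (2) can occur.}
\end{rem}

\section{The $a_{2n}$ term and periods of curves}\label{ValSec}

Let $\cN$ be the ring of real-valued, real-analytic, $2\pi$-periodic functions of $\theta$ that are algebraic over $\Q(\cos\theta)$. It is closed under differentiation, and it contains the inverses and square roots of its positive elements. We call a closed Robertson--Walker spacetime \emph{algebraic} if its metric can be written as $\rho(\theta)^2d\theta^2+a(\theta)^2d\sigma^2$ with positive $\rho,a\in\cN$. Primes still denote derivatives in $t$, where $dt=\rho\,d\theta$.

A \emph{complete period} of a curve is the integral of a rational $1$-form on a smooth projective curve over $\bar\Q$ along a closed path avoiding its poles. Let $\cP$ be the set of real complete periods of curves. Put $\varepsilon_0=1$, $\varepsilon_1=-1$, and $\varepsilon_n=(-1)^{n+1}$ for $n\geq3$.

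\begin{thm}\label{values}
Let $n\neq2$. The set of values of $a_{2n}$ on non-static algebraic closed Robertson--Walker spacetimes with $a'\leq\sqrt3$ is
\[ \{\varpi\in\cP:\varepsilon_n\varpi>0\}. \]
Each of these values is attained by a spacetime of positive scalar curvature.
\end{thm}

We need two lemmas.

\begin{lem}\label{nash}
We have $\cP=\{\int_0^{2\pi}f\,d\theta:f\in\cN\}$. For a positive element of $\cP$, one can take $f>0$.
\end{lem}

\begin{proof}
A function $f\in\cN$ is an algebraic function of $z=e^{i\theta}$. The unit circle lifts to a loop on the corresponding curve, along which $f\,dz/(iz)$ is regular. So its integral is in $\cP$.

Conversely, let $\varpi=\int_\gamma\omega$ be real, and let $y$ be a non-constant function on the curve. Move $\gamma$ so that $y\circ\gamma$ avoids $\infty$, the branch values of $y$, and the images of the poles of $\omega$. Approximate $y\circ\gamma$ uniformly by a trigonometric polynomial over $\Q(i)$. This lifts to a loop homotopic to $\gamma$, along which $\omega$ pulls back to $f\,d\theta$ with $f$ analytic and algebraic. Then $\Re f\in\cN$ has integral $\varpi$.

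Finally, adding a rational trigonometric polynomial of mean zero, we can bring any element of $\cN$ uniformly close to its mean.
\end{proof}

The next lemma is a computation of a leading quadratic term, of the kind carried out in general in \cite{BGO}.

\begin{lem}\label{hess}
Let $n\geq3$ and $a=1+\epsilon\cos pt$. The mean value of $a_{2n}(t)$ is $\frac12\epsilon^2(\alpha_np^{2n}+\beta_np^{2n-2})+O(\epsilon^3)$, for a constant $\beta_n$ and
\[ \alpha_n=\frac32(-1)^{n+1}(n-2)\frac{n!}{(2n+1)!}. \]
\end{lem}

\begin{proof}
Write $V_x=x^2+v$, so that $v=-\epsilon(2x^2\cos pt-xp\sin pt)+O(\epsilon^2)$. Expand \eqref{FK} in powers of $v$. The terms of degree $0$ and $1$ involve only the mean of $v$, which does not depend on $p$. They contribute only to $a_0$ and $a_2$. To order $\epsilon^2$, the term of degree $2$ has mean value
\[ \frac{e^{-sx^2}}{\sqrt{4\pi s}}\cdot\frac{s^2\epsilon^2}4\,(4x^4+p^2x^2)\,\phi(sp^2), \]
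where
\[ \phi(z)=\int_0^1e^{-zw(1-w)}\,dw=\sum_{k\geq0}\frac{(-z)^kk!}{(2k+1)!}. \]
Integration against $2x^2\,dx$ gives $\frac12\epsilon^2\cdot\frac38s^{-2}(10+z)\phi(z)$ with $z=sp^2$. The coefficient of $z^n$ in $\frac38(10+z)\phi(z)$ is $\alpha_n$. Integration against $-\frac12\,dx$ gives $s^{-1}$ times a power series in $z$, which accounts for $\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
By \eqref{rat} and Lemma~\ref{nash}, we have $a_{2n}\in\cP$. Its sign is given by \eqref{low} and Theorem~\ref{sign}. Conversely, let $\varepsilon_n\varpi=\int_0^{2\pi}f\,d\theta$ with $f\in\cN$ positive.

For $n=0,1$ take $a=1+\epsilon\cos\theta$ with $\epsilon>0$ small and rational, and respectively
\[ \rho=\frac{2f}{a^3},\qquad\rho=\frac{2f+\sqrt{4f^2-a^2a_\theta^2}}a . \]
Then \eqref{low} gives $a_{2n}=\varpi$. The scalar curvature is positive for small $\epsilon$.

\smallskip

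Now let $n\geq3$. We use a rapidly oscillating scale factor, as in convex integration, and correct its amplitude by the implicit function theorem. Take $\rho=1/a$, so that $\partial_t=a\,\partial_\theta$. Each $a^{(j)}$ is then a polynomial of degree $j+1$ in $a$ and its $\theta$-derivatives, divisible by $a$. By \eqref{rat},
\begin{equation}\label{poly}
a_{2n}(t)\,dt=L_n[a]\,d\theta,
\end{equation}
where $L_n$ is a \emph{polynomial} over $\Q$ in $a$ and its $\theta$-derivatives. It has degree at most $2n+2$, each monomial contains at most $2n$ derivatives, and $L_n[1]=0$.

For a $2\pi$-periodic function $b$ we can therefore write
\[ \frac1{2\pi}\int_0^{2\pi}L_n\big[1+\epsilon\,b(\theta)\cos(p\theta+\varphi)\big]\,d\varphi=\epsilon^2p^{2n}\,F(b,\epsilon,1/p), \]
where $F$ is a polynomial over $\Q$ in $\epsilon$, $1/p$, $b$ and the derivatives of $b$. In $F(b,0,0)$ all derivatives have fallen on the cosine, so $F(b,0,0)$ is a constant multiple of $b^2$. We find the constant by taking $b=1$. The linear part of $a_{2n}(t)$ at $a=1$ is a total derivative, so the change from $t$ to $\theta$ does not affect the quadratic term. Lemma~\ref{hess} then gives
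\[ F(b,0,0)=\tfrac12\alpha_nb^2 . \]

Let $J=2n+3$ and $p\in\Z+1/J$. Take $a=1+\epsilon\,b(\theta)\cos p\theta$ on the circle $\R/2\pi J\Z$. The shift $\theta\mapsto\theta+2\pi$ changes the phase $\varphi$ by $2\pi/J$, and the integrand above is a trigonometric polynomial in $\varphi$ of degree less than $J$. Hence we have the exact formula
\begin{equation}\label{avg}
a_{2n}=J\epsilon^2p^{2n}\int_0^{2\pi}F(b,\epsilon,1/p)\,d\theta .
\end{equation}

Put $b_0=\sqrt f$ and $\K=\bar\Q\cap\R$. Consider the curve with function field $\K(\cos\theta,\sin\theta,b_0)$. Remove from it the poles of $\cos\theta$ and $\sin\theta$, and the zeros and poles of $b_0$ and $d\theta$. The coordinate ring $\cA$ of the resulting affine curve is contained in $\cN$, contains $b_0^{\pm1}$, and is stable under $\partial_\theta$. The quotient $\cA/\partial_\theta\cA$ is the first de Rham cohomology of this curve. So the integrals over $[0,2\pi]$ of elements of $\cA$ form a finite-dimensional $\K$-vector space. Choose $h_1,\ldots,h_r\in\cA$ such that the numbers $\varpi_i=\int_0^{2\pi}b_0h_i\,d\theta$ are a basis of it. For $b=b_0+\sum_iy_ih_i$ we have
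\[ \int_0^{2\pi}F(b,\epsilon,1/p)\,d\theta=\sum_i\Phi_i(y,\epsilon,1/p)\,\varpi_i, \]
with polynomials $\Phi_i$ over $\K$. At the origin, the matrix $\partial\Phi/\partial y$ is $\alpha_n$ times the identity.

By the implicit function theorem, for large $p$ and small rational $\epsilon\neq0$ the system
\[ \Phi(y,\epsilon,1/p)=\Phi(0,0,0) \]
has a non-degenerate real solution $y$ near $0$. Being an isolated solution of a polynomial system over $\K$, it lies in $\K^r$. Fix $p$, and take $\epsilon$ so small that $a$ and the scalar curvature are positive. After the substitution $\theta\mapsto J\theta$ the spacetime is algebraic. By \eqref{avg},
\[ a_{2n}=\tfrac12J\epsilon^2p^{2n}\alpha_n\int_0^{2\pi}f\,d\theta=\tfrac12J\epsilon^2p^{2n}|\alpha_n|\,\varpi . \]
This is non-zero, so the spacetime is not static. Multiplying the metric by $c^2$ multiplies $a_{2n}$ by $c^{4-2n}$. A suitable algebraic $c>0$ gives $a_{2n}=\varpi$.
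\end{proof}

\section{The motives}\label{MotSec}

For an algebraic spacetime, $\omega_n=a_{2n}(t)\,dt$ is a regular form on a smooth affine curve $U$ over $\bar\Q$, and the time circle is a loop $\gamma$ in $U$. We work in Nori's category of motives over $\bar\Q$. We say that $a_{2n}$ is \emph{mixed Tate} if the motivic period $[H^1(U),\gamma,\omega_n]$ is a matrix coefficient of a mixed Tate motive. We use three known results.
\begin{itemize}
\item A motivic period is a matrix coefficient of a minimal motive, which is a subquotient of every motive of which it is a matrix coefficient \cite[\S2.4]{Br}.
\item A non-zero complete period of a curve over $\bar\Q$ is transcendental \cite{Wu}; see also \cite[\S1.1]{HW}.
\item All $\bar\Q$-linear relations between periods of curves come from bilinearity and functoriality, and so hold between the motivic periods \cite[\S1.2]{HW}.
\end{itemize}

\begin{thm}\label{motive}
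Consider a non-static algebraic closed Robertson--Walker spacetime. The following statements hold for all large $n$, and for all $n\neq2$ if $a'\leq\sqrt3$.
\begin{enumerate}
\item The coefficient $a_{2n}$ is transcendental.
\item It is mixed Tate if and only if $a_{2n}/\pi$ is algebraic.
\item It is not mixed Tate if $\omega_n$ has no residues.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{low} and Theorem~\ref{sign}, we have $a_{2n}\neq0$. This gives (1).

The motive $H^1(U)$ has weights $1$ and $2$, and its part of weight $2$ is a sum of copies of $\Q(-1)$. A mixed Tate motive has only even weights. So if $a_{2n}$ is mixed Tate, its minimal motive is a sum of copies of $\Q(-1)$, and $a_{2n}\in\bar\Q\cdot2\pi i$. Conversely, a relation $a_{2n}=c\cdot2\pi i$ with $c$ algebraic is a linear relation between periods of curves, and so it holds motivically. This proves (2).

If $\omega_n$ has no residues, its class comes from $H^1(C)$, where $C$ is the smooth completion of $U$. The minimal motive is then a non-zero subquotient of a pure motive of weight $1$. It cannot be mixed Tate.
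\end{proof}

\subsection{Solutions of the Friedmann equation}

For a mixture of perfect fluids with positive densities, the Euclidean Friedmann equation has the form
\begin{equation}\label{fried}
a'^2=F(a)=1-\sum_jc_ja^{r_j},\qquad c_j>0 .
\end{equation}
A cosmological constant has exponent $2$, and radiation has exponent $-2$. We take the $c_j$ algebraic and the $r_j$ distinct non-zero integers.

\begin{thm}\label{friedthm}
Suppose that $F$ has no multiple root in $\C^*$, and that one of the following holds:
\begin{enumerate}
\item the largest and the smallest of the $r_j$ are odd;
\item all $r_j$ are even, and the largest and the smallest are congruent to $2$ modulo $4$.
\end{enumerate}
Then, for every non-constant positive periodic solution of \eqref{fried} and every $n\neq2$, the coefficient $a_{2n}$ is not mixed Tate, and both $a_{2n}$ and $a_{2n}/\pi$ are transcendental.
\end{thm}

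\begin{proof}
The solution oscillates between two simple positive roots $a_-<a_+$ of $F$. In particular, exponents of both signs occur. The substitution $2a=a_++a_-+(a_+-a_-)\cos\theta$ shows that the spacetime is algebraic, and \eqref{fried} gives $a'\leq1$. By Theorem~\ref{motive}, it suffices to show that $\omega_n$ has no residues on the curve $y^2=F(a)$.

On this curve $a'=y$ and $a''=\frac12\,dF/da$. Every monomial in \eqref{rat} has an even number of derivatives. Hence
\[ \omega_n=G_n(a)\,\frac{da}y \]
for a Laurent polynomial $G_n$. The poles of this form lie over $a=0$ and $a=\infty$.

In case (1), the points over $0$ and $\infty$ are fixed by the involution $y\mapsto-y$. This involution changes the sign of $\omega_n$, so the residues vanish.

In case (2), the map $(a,y)\mapsto(-a,-y)$ changes the sign of every $a^{(j)}$. The monomials of $Q_{2n}$ have even degree, so $G_n$ is odd. Near $0$ and near $\infty$, the function $y$ is an odd Laurent series in $a$. Thus $G_n/y$ is even and has no term in $a^{-1}$.
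\end{proof}

The scalar curvature equals a constant $S$ exactly when $(a^2)''=2-\frac13Sa^2$. So, up to scaling and translation in $t$, the non-static closed Robertson--Walker spacetimes of constant scalar curvature are
\begin{equation}\label{del}
a(t)^2=\tfrac12(1+e\cos2t),\qquad0<e<1,\qquad T\in\pi\Z_{>0}.
\end{equation}
They are the solutions of \eqref{fried} with cosmological constant and radiation, $F=1-a^2-\frac14(1-e^2)a^{-2}$.

\begin{cor}\label{csc}
For every algebraic $e$ in \eqref{del} and every $n\neq2$, the coefficient $a_{2n}$ is a non-zero $\bar\Q$-linear combination of the complete elliptic integrals of the first and second kinds with modulus $k=\sqrt{2e/(1+e)}$. It is not mixed Tate, and $a_{2n}/\pi$ is transcendental.
\end{cor}

\begin{proof}
Case (2) of Theorem~\ref{friedthm} applies. We have $a^2=\frac12(1+e)(1-k^2\sin^2t)$, and $G_n$ is odd. So $a_{2n}$ is a combination of the integrals $\int_0^{\pi/2}(1-k^2\sin^2t)^{j/2}\,dt$ with $j$ odd. The classical recurrence reduces these to the cases $j=\pm1$.
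\end{proof}

\begin{rem}\label{last}{\rm
Both alternatives in Theorem~\ref{motive}(2) occur. By \eqref{poly}, if $\rho=1/a$ and $a$ is a trigonometric polynomial with algebraic coefficients, then every $a_{2n}$ lies in $\bar\Q\pi$. For solutions of \eqref{fried} where $\omega_n$ has residues, we have not decided which alternative holds.

Our non-Tate statements concern motivic periods. To conclude that the number $a_{2n}$ differs from every period of every mixed Tate motive, one would need the period conjecture. The transcendence statements above are unconditional.}
\end{rem}

\end{document}
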